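\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RF}{\mathcal{R}_F}
\newcommand{\HH}{\mathcal{H}_\psi}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\vep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{theorem}[Thm]{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{proposition}[Thm]{Proposition}
\newtheorem{remark}[Thm]{Remark}

\begin{document}
\sloppy
\title[The critical growth in the Newman--Shapiro problem]
{The critical growth in the Newman--Shapiro problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an entire function with $|F(z)|\le C\exp(|z|^2/2-\omega(|z|))$, where $\omega$ satisfies two monotonicity conditions. We prove that if $\int^\infty \sqrt{\omega(r)}\,r^{-2}dr=\infty$, then the polynomial multiples of $F$ are dense among all its multiples in the Fock space. Equivalently, the solutions of the associated convolution equation admit spectral synthesis. Whenever the integral converges, this fails for some $F$. This determines the growth restriction under which a question of Newman and Shapiro has a positive answer in one variable. In particular, the answer is positive for every $F$ of less than critical type, whatever its zeros.
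\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be the Fock space of entire functions with the norm
$$
\|f\|^2=\frac1\pi\int_\CC|f(z)|^2e^{-|z|^2}dA(z),
$$
where $dA$ is the area measure, and let $\PP$ be the set of polynomials. In this space the differentiation $D=\frac{d}{dz}$ is adjoint to the multiplication by $z$. Let $F\not\equiv0$ be an entire function such that
\begin{equation}\label{ns}
|F(z)|\le C_b\exp\big(|z|^2/2-b|z|\big)\quad\text{for every } b>0 .
\end{equation}
Following D.\,J. Newman and H.\,S. Shapiro \cite{NS1,NS2}, one associates with $F$ the convolution operator
$$
(F^*(D)h)(w)=\big\langle h(z),F(z)e^{\bar wz}\big\rangle,\qquad h\in\FF .
$$
If $F$ is a polynomial, this is the differential operator with the conjugate coefficients.

The equation $F^*(D)h=0$ has the exponential solutions $z^ke^{\bar\lambda z}$, where $\lambda$ is a zero of $F$ of multiplicity greater than $k$. We say that it admits {\it spectral synthesis} if these functions span the space of all solutions in $\FF$. The space of solutions is $(F\PP)^\perp$, while the exponential solutions span the orthogonal complement of
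$$
\RF=\{f\in\FF:\ f/F \text{ is entire}\}.
$$
Thus spectral synthesis means that $\overline{F\PP}=\RF$.

For convolution equations in the space of all entire functions, spectral synthesis is a classical fact, see L. Schwartz \cite{Schw}. In 1966 Newman and Shapiro asked whether it holds in the Fock space for every $F$ satisfying \eqref{ns}, and proved that it does for exponential polynomials. They also put the question in operator form. Let $M_F$ be the multiplication by $F$ on the domain $\{u\in\FF: Fu\in\FF\}$. Does $M_F^*$ coincide with $F^*(D)$, taken on its maximal domain? In other words, is $\PP$ a core for $M_F$?

Half a century later Yu. Belov and A. Borichev \cite{BB} showed that the answer is negative in general. For any $\alpha<2$, their function $F$ can be chosen so that its product with every entire function of order at most $\alpha$ lies in $\FF$. They also obtained positive results, for functions with sufficiently regular and sparse zeros, and for functions whose type with respect to the order $2$ is small enough. Between these results lies a wide range of growth, and to the best of our knowledge the following question has remained open.

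{\it How far below $e^{|z|^2/2}$ must $F$ stay for spectral synthesis to hold with no assumption on the zeros? Is any type smaller than $1/2$ sufficient?}

We call a function $\omega:[1,\infty)\to(0,\infty)$ {\it regular} if $\omega(r)/r$ is nondecreasing and $\omega(r)/r^2$ is nonincreasing, and we consider entire functions such that
\begin{equation}\label{growth}
|F(z)|\le C\exp\big(|z|^2/2-\omega(|z|)\big),\qquad |z|\ge1 .
\end{equation}
The answer is governed by the condition
\begin{equation}\label{div}
\int_1^\infty\frac{\sqrt{\omega(r)}}{r^2}\,dr=\infty .
\end{equation}
For regular $\omega$ this condition forces $\omega(r)/r\to\infty$, and then \eqref{growth} implies \eqref{ns}.

\begin{theorem}\label{main1}
Let $\omega$ be regular and satisfy \eqref{div}. Then for every entire function $F\not\equiv0$ satisfying \eqref{growth} we have
$$
\overline{F\PP}=\RF .
$$
Moreover, $\PP$ is a core for $M_F$, so that $M_F^*=F^*(D)$.
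\end{theorem}

Condition \eqref{div} cannot be weakened at all.

\begin{theorem}\label{main2}
Let $\omega$ be regular and assume that the integral in \eqref{div} converges. Then there exist an entire function $F$ satisfying \eqref{ns} and \eqref{growth} and a function $u\in\FF$ such that
$$
Fu\in\FF,\qquad Fu\notin\overline{F\PP}.
$$
\end{theorem}

Taking $\omega(r)=\vep r^2$, we see that both forms of the Newman--Shapiro question have a positive answer for all $F$ of type less than $1/2$. If $\omega(r)$ behaves like $r^2(\log r)^{-\alpha}$, the answer is positive for all $F$ satisfying \eqref{growth} exactly when $\alpha\le2$. The counterexamples of \cite{BB} correspond to $\omega(r)=r^\alpha$, $\alpha<2$. Newman and Shapiro worked in $\CC^n$. Like \cite{BB}, we treat only $n=1$, and we do not know whether Theorem \ref{main1} holds for $n>1$.

Theorem \ref{main1} is a special case of a result on weighted approximation, in which the weight need not be radial, smooth or subharmonic. Let $\HH$ be the space of entire functions $u$ with
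$$
\|u\|_\psi^2=\frac1\pi\int_\CC|u|^2e^{-2\psi}dA<\infty .
$$

\begin{theorem}\label{main3}
Let $\psi(z)=|z|^2/2-U(z)$, where $U\not\equiv-\infty$ is subharmonic in $\CC$. Assume that $\psi(z)\ge\omega(|z|)-C$ for $|z|\ge1$, where $\omega$ is regular and satisfies \eqref{div}. Then the polynomials are dense in $\HH$.
\end{theorem}

We follow the scheme by which A. Aleman, A. Baranov and Yu. Belov \cite{ABB} answered the question of Aleman and Korenblum \cite{AK} on differentiation invariant subspaces of $C^\infty(a,b)$. There, spectral synthesis is dualized to a completeness problem for multiples of one entire function. A vector $h$ which violates completeness is multiplied by a Cauchy transform built from $h$. The product turns out to be the Cauchy transform of the positive measure $|h|^2$ plus an entire remainder. The remainder is controlled by the Beurling--Malliavin theory, and what is left has too few zeros. This product identity originates in \cite{BBB1} and was applied to Gaussian Gabor systems in \cite{BBB2}; see also the survey \cite{Sur}.

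In our setting the identity is \eqref{key}. The place of the Beurling--Malliavin theory is taken by a Phragm\'en--Lindel\"of principle, Proposition \ref{pl}, which is the main new ingredient. Condition \eqref{div} is used twice: to show that the remainder is a polynomial, and in the final count. A square root of the weight also appears in N. Nikolski's criterion for cyclicity in weighted spaces on the disc \cite{Nik}, but we do not use that result.

As in \cite{BB}, the obstruction behind Theorem \ref{main2} is an estimate for polynomials in an angle. To reach the exact threshold we use a curvilinear angle whose opening tends to $\pi/2$.
\smallskip

\textbf{Organization of the paper.} In Section \ref{s2} we derive Theorems \ref{main1} and \ref{main3} from Proposition \ref{pl}, which is proved in Section \ref{s3}. Section \ref{s4} contains the counterexample.


\section{Proof of Theorems \ref{main1} and \ref{main3}}\label{s2}

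\subsection{Preliminaries}
We write $r=|z|$, and $B(z,t)$ is the disc with center $z$ and radius $t$. The letters $C$ and $c$ denote positive constants which may change from line to line.

Theorem \ref{main1} follows from Theorem \ref{main3}. Indeed, for $U=\log|F|$ the map $u\mapsto Fu$ is an isometry of $\HH$ onto $\RF$. For $U=\frac12\log(1+|F|^2)$ the space $\HH$ is the domain of $M_F$ with the graph norm, and $\psi\ge c\,\omega-C$ because $\omega(r)=O(r^2)$. Finally, the adjoint of $M_F|_\PP$ is $F^*(D)$, since $(F^*(D)h)^{(n)}(0)=\langle h,z^nF\rangle$.

From now on $\psi$ and $\omega$ are as in Theorem \ref{main3}. We first smooth $\sqrt\omega$. The function $\frac12\log\omega(e^s)$, $s\ge0$, is Lipschitz with slope in $[\frac12,1]$. Extend it to $s<0$ with slope $1$ and convolve it with a wide smooth bump. The resulting function $k$ differs from it by a bounded term and satisfies $\frac12\le k'\le1$ and $|k''|\le\frac18$. Put $\rho(r)=ce^{k(\log r)}$, $\rho(0)=0$, and regard $\rho$ also as a radial function on $\CC$. Then, for $r>0$,
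\begin{equation}\label{rho}
\frac\rho2\le r\rho'\le\rho,\qquad r^2\Delta\rho\ge\frac\rho8,\qquad \int_1^\infty\frac{\rho(r)}{r^2}\,dr=\infty .
\end{equation}
In particular, $\rho^2$ is an increasing convex function of $\log r$, and so it is subharmonic in $\CC$. Taking $c$ small and adding a constant to $\psi$, we may assume that
$$
\psi\ge\rho^2\quad\text{in }\CC .
$$
Since $\rho^2\ge cr$ for $r\ge1$, we have $\PP\subset\HH$.

If $u$ is entire, then $|u(\zeta)|^2e^{-2\psi(\zeta)+|\zeta-z|^2}$ is a subharmonic function of $\zeta$. Hence
\begin{equation}\label{mean}
|u(z)|^2e^{-2\psi(z)}\le\frac e\pi\int_{B(z,1)}|u|^2e^{-2\psi}dA .
\end{equation}

The next lemma replaces $\psi$ by a subharmonic function which still dominates all of $\HH$. The argument is the usual one for the obstacle problem, compare \cite{HM}.

\begin{lemma}\label{env}
There exists a smooth positive function $v$ on $\CC$ such that

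$(i)$ $\rho^2\le v\le\psi+1$ and $0\le\Delta v\le2$\textup;

$(ii)$ $|\sqrt{v(z)}-\sqrt{v(\zeta)}|\le3|z-\zeta|$ for all $z,\zeta\in\CC$\textup;

$(iii)$ $|u|\le2\|u\|_\psi\,e^{v}$ for every $u\in\HH$.
\end{lemma}

\begin{proof}
The subharmonic minorants of $\psi$ include $\rho^2$. They are locally uniformly bounded above, because $\psi\in L^1_{loc}$. Let $v_0$ be the upper semicontinuous regularization of their supremum. Then $v_0+U$ is subharmonic and does not exceed $|z|^2/2$ almost everywhere, hence everywhere. So $v_0$ is the largest subharmonic minorant of $\psi$.

Let $m_tf(z)$ be the mean of $f$ over the circle $|\zeta-z|=t$. Since $m_tU\ge U$, we have $m_tv_0\le m_t\psi\le\psi+t^2/2$. The function $m_tv_0$ is subharmonic, so by maximality
$$
v_0\le m_tv_0\le v_0+t^2/2 .
$$
Letting $t\to0$ we get $0\le\Delta v_0\le2$ in the sense of distributions. Let $v$ be the convolution of $v_0$ with a smooth radial probability density supported in $B(0,1)$. Then $v>0$ and $v_0\le v\le v_0+1/2$, which gives $(i)$. By \eqref{mean}, $\log|u|-\log(2\|u\|_\psi)$ is a subharmonic minorant of $\psi$ for $u\neq0$, which gives $(iii)$.

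In $B(z,t)$ write $v=H-P$, where $H>0$ is harmonic and $P$ is the Green potential of $\Delta v$. Then $0\le P\le t^2/2$ and $|\nabla P(z)|\le2t$. Harnack's inequality gives $|\nabla H(z)|\le2H(z)/t$. Thus $|\nabla v(z)|\le2v(z)/t+3t$. With $t=\sqrt{v(z)}$ we obtain $|\nabla v|\le5\sqrt v$, and $(ii)$ follows.
\end{proof}

By $(iii)$, norm convergence in $\HH$ implies locally uniform convergence, so $\HH$ is a Hilbert space.

\subsection{The Cauchy transform of an annihilating vector}
Suppose that $\PP$ is not dense in $\HH$, and choose $h\in\HH$ with $h\perp\PP$ and $\|h\|_\psi=1$. For a bounded function $f$ with $f/(1+|z|)\in L^1$ put
$$
\Ca f(z)=\frac1\pi\int_\CC\frac{f(\zeta)}{z-\zeta}\,dA(\zeta).
$$
This function is continuous, belongs to $W^{1,2}_{loc}$ and satisfies $\bar\partial\,\Ca f=f$. It is bounded if $f\in L^p\cap L^\infty$ for some $p\in[1,2)$. Let
$$
\beta=\Ca\big(\bar he^{-2\psi}\big).
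$$
By \eqref{mean}, $|h|e^{-\psi}\le2$, and so
\begin{equation}\label{dbar}
|\bar\partial\beta|\le2e^{-\psi}\le Ce^{-v}.
\end{equation}
Since $(z^n-\zeta^n)/(z-\zeta)$ is a polynomial in $\zeta$ and $h\perp\PP$, we have $z^n\beta(z)=\Ca(\zeta^n\bar he^{-2\psi})(z)$. Therefore
\begin{equation}\label{rapid}
\beta(z)=O(|z|^{-n}),\quad z\to\infty,\qquad\text{for every }n .
\end{equation}
We need much faster decay. It is provided by the following statement, whose proof is postponed to Section \ref{s3}.

\begin{proposition}\label{pl}
Let $\rho$ satisfy \eqref{rho}, and let $v\ge\rho^2$ be a smooth subharmonic function on $\CC$ such that $\sqrt v$ is Lipschitz with constant $3$. Let $\Omega\subset\{|z|>1\}$ be open, and let $q$ be continuous on $\overline\Omega$ and subharmonic in $\Omega$. Assume that $q+v\le0$ on $\partial\Omega$ and that
$$
q(z)/\log|z|\to-\infty\qquad\text{as } z\to\infty,\ z\in\Omega .
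$$
Then $q+v\le0$ in $\Omega$.
\end{proposition}

To apply it, we make $\beta$ analytic on the set where it is large. This device is standard for asymptotically holomorphic functions, see \cite{Vol}. Put
$$
\Omega=\big\{|z|>1:\ |\beta(z)|>|z|^2e^{-v(z)}\big\},\qquad
\sigma=\Ca\big(\mathbf 1_\Omega\,\bar\partial\beta/\beta\big).
$$
By \eqref{dbar}, $|\bar\partial\beta/\beta|\le C|z|^{-2}$ in $\Omega$, so $\sigma$ is bounded and continuous. In $\Omega$ we have $\bar\partial(\beta e^{-\sigma})=0$. Thus
$$
q=\log|\beta e^{-\sigma}|-2\log|z|-C_0
$$
is harmonic in $\Omega$ and continuous on $\overline\Omega$. At a point of $\partial\Omega$ either $|z|=1$ or $|\beta|=|z|^2e^{-v}$. Hence $q+v\le0$ on $\partial\Omega$ if $C_0$ is large. In view of \eqref{rapid}, Proposition \ref{pl} applies and gives
\begin{equation}\label{decay}
|\beta(z)|\le C|z|^2e^{-v(z)},\qquad|z|\ge1 .
\end{equation}

\subsection{The product identity}
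Put $\nu=|h|^2e^{-2\psi}$. This function is bounded and nonnegative, and $\int\nu\,dA=\pi$. Since $\bar\partial(h\beta)=\nu$, we have
\begin{equation}\label{key}
h\beta=\Ca\nu+Q
\end{equation}
with an entire function $Q$. By \eqref{decay} and Lemma \ref{env}$(iii)$, the left-hand side is $O(|z|^2)$. So $Q$ is a polynomial.

The right-hand side of \eqref{key} can be much smaller than $1/|z|$ only on a small set. Off this set $h$ has no zeros and $\log|h|$ is close to $v$, so $v$ is almost harmonic there. We shall see that this leaves $\Delta v$ too little mass for the inequality $v\ge\rho^2$.

Let $j$ be a large integer and $R=2^j$. Let $\nu_j$ be the restriction of $\nu$ to $\{R/4\le|\zeta|\le8R\}$ and put $\mu_j=\int\nu_j\,dA$. Then $\sum_j\mu_j<\infty$. If $R/2\le|z|\le4R$ and $\zeta$ is outside the above annulus, then $|z/(z-\zeta)|\le2$. By dominated convergence, $z\,\Ca(\nu-\nu_j)(z)\to1$ as $j\to\infty$, uniformly for such $z$. Hence, whether or not $Q\equiv0$, there is $c_0>0$ such that for all large $j$
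\begin{equation}\label{far}
|\Ca(\nu-\nu_j)(z)+Q(z)|\ge\frac{2c_0}R,\qquad R/2\le|z|\le4R .
\end{equation}

Divide the plane into squares of side $R^{1/4}$ and consider those which meet the annulus $\mathcal A_j=\{R\le|z|<2R\}$. There are at most $CR^{3/2}$ of them. We denote by $nS$ the square concentric with $S$ and $n$ times as large. Call $S$ {\it good} if $|\Ca\nu_j|\le c_0/R$ on $3S$, and {\it bad} otherwise.

\begin{lemma}\label{bad}
The total area of the bad squares is at most $C(\mu_j^2R^2+R^{3/2})$.
\end{lemma}

\begin{proof}
If $S$ is bad, then for some $z\in3S$ one of the integrals
$$
\int_{9S}\frac{\nu_j(\zeta)}{|z-\zeta|}\,dA(\zeta),\qquad
\int_{\CC\setminus9S}\frac{\nu_j(\zeta)}{|z-\zeta|}\,dA(\zeta)
$$
exceeds $c_0/R$.

By \eqref{mean}, $\sup_{B(z,1)}\nu\le\int_{B(z,2)}\nu\,dA$. So the first integral is at most $C\int_{9S}\nu\,dA$. The squares $9S$ have bounded overlap, and therefore the first case occurs for at most $CR$ squares. Their total area is at most $CR^{3/2}$.

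Let $W$ be the union of the squares for which the second case occurs. If $z'\in S$, $z\in3S$ and $\zeta\notin9S$, then $|z'-\zeta|\le2|z-\zeta|$. Consequently,
$$
\frac{c_0|W|}{2R}\le\int_\CC\nu_j(\zeta)\int_W\frac{dA(z')}{|z'-\zeta|}\,dA(\zeta)\le2\mu_j\sqrt{\pi|W|}.
$$
Thus $|W|\le C\mu_j^2R^2$.
\end{proof}

\subsection{The mass of $\Delta v$}
Let $S$ be a good square. By \eqref{key} and \eqref{far}, $|h\beta|\ge c_0/R$ on $3S$. So $h$ has no zeros in $3S$, and by \eqref{decay} and Lemma \ref{env}$(iii)$,
$$
\big|v-\log|h|\big|\le C\log R\qquad\text{on }3S .
$$
Take a smooth $\chi\ge0$, compactly supported in the interior of $3S$, with $\chi=1$ on $S$ and $\int|\Delta\chi|\,dA\le C$. Since $\log|h|$ is harmonic there,
$$
\int_S\Delta v\,dA\le\int\big(v-\log|h|\big)\Delta\chi\,dA\le C\log R .
$$
On the bad squares we use $\Delta v\le2$ and Lemma \ref{bad}. Altogether,
$$
\int_{\mathcal A_j}\Delta v\,dA\le C\big(\mu_j^2R^2+R^{3/2}\log R\big).
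$$
In other words, if we define $b_j\ge0$ for all $j\ge0$ by $\int_{\mathcal A_j}\Delta v\,dA=4^jb_j^2$, then $\sum_jb_j<\infty$.

Now Jensen's formula gives, for $n\ge1$,
$$
\rho(2^n)^2\le v(0)+\frac1{2\pi}\int_{|z|<2^n}\log\frac{2^n}{|z|}\,\Delta v\,dA
\le Cn+C\sum_{j<n}(n-j)4^jb_j^2 .
$$
Taking square roots and summing, we get
$$
\sum_{n\ge1}\frac{\rho(2^n)}{2^n}\le C\sum_{n\ge1}\frac{\sqrt n}{2^n}
+C\sum_{j\ge0}b_j\sum_{n>j}\frac{\sqrt{n-j}}{2^{n-j}}<\infty .
$$
This contradicts the divergence of the integral in \eqref{rho}. Theorems \ref{main3} and \ref{main1} are thus reduced to Proposition \ref{pl}. \qed


\section{Proof of Proposition \ref{pl}}\label{s3}

\subsection{A radial estimate}
The function $\rho^2$ is convex in $\log r$. Hence it is the supremum of its minorants of the form $\ell(z)=c_1+c_2\log|z|$ with real $c_1,c_2$. For each of them, $q+\ell$ is subharmonic in $\Omega$, nonpositive on $\partial\Omega$, and tends to $-\infty$ at infinity. So $q+\ell\le0$, and therefore
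\begin{equation}\label{radial}
q+\rho^2\le0\qquad\text{in }\Omega .
\end{equation}

To pass from $\rho^2$ to $v$ we construct a subharmonic function on a large annulus. It will be close to $v$ on a prescribed compact set, will essentially not exceed $v$ anywhere, and will drop below $\rho^2$ on the outer circle.

\subsection{Construction of the barrier}
Fix $\vep>0$ with $\vep\rho(1)<1$ and put $K=9+1/\vep$. Let $0<\kappa<\vep$ be a second parameter, write $\eta=\kappa/\vep$, and define
$$
\tau(r)=1-\kappa\int_1^r\frac{\rho(t)}{t^2}\,dt,\qquad r\ge1 .
$$
By \eqref{rho}, $\tau(r)\to-\infty$. So there is a smallest $R>1$ for which
\begin{equation}\label{stop}
\tau(R)=\vep\rho(R)/R .
\end{equation}
Note that $\rho(r)/r$ is nonincreasing. Hence, as $\kappa\to0$, we have $\tau\to1$ locally uniformly and $R\to\infty$.

For $1\le r\le R$ we have $\vep\rho/r\le\tau\le1$. Also $r\tau'=-\kappa\rho/r$ and $r^2\Delta\tau=\kappa(\rho/r-\rho')$. By \eqref{rho} it follows that
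$$
r|\tau'|\le\eta\tau,\qquad 0\le r^2\Delta\tau\le\eta\tau/2 ,
$$
and consequently
\begin{equation}\label{lap}
0\le r^2\Delta(\tau^2)\le3\eta\tau^2,\qquad
r^2\Delta(\tau\rho)\ge\Big(\frac18-2\eta\Big)\tau\rho,\qquad
r^2\Delta(\rho^2)\ge\frac{\rho^2}4 .
\end{equation}

The function $\tau^2v$ has the required size, but it need not be subharmonic. We correct it by a sup-convolution. For $a\in\CC$ and $1\le|z|\le R$ put
$$
w_a(z)=\tau^2\big(v(z+a)-K|a|^2\big)+|a|\tau\rho+\vep\rho^2,\qquad
w(z)=\sup_{a\in\CC}w_a(z),
$$
where $\tau$ and $\rho$ are evaluated at $|z|$. Since $v(z+a)\le(\sqrt{v(z)}+3|a|)^2$, we have
\begin{equation}\label{quad}
w_a\le\tau^2v+\tau|a|\big(6\tau\sqrt v+\rho\big)-\frac{\tau^2|a|^2}{\vep}+\vep\rho^2 .
\end{equation}
Thus the supremum may be taken over a fixed compact set of $a$. It is therefore attained, and $w$ is continuous. Maximizing the right-hand side of \eqref{quad} over $\tau|a|$, and taking $a=0$ for the lower bound, we obtain
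\begin{equation}\label{size}
\tau^2v\le w\le(1+18\vep)\tau^2v+2\vep\rho^2\le(1+20\vep)v .
\end{equation}

The Lipschitz condition gives $v\le C_1r^2$ for $r\ge1$. By \eqref{stop}, $\tau^2v\le C_1\vep^2\rho^2$ on the circle $|z|=R$. So if $\vep$ is small enough, independently of $\kappa$, then
\begin{equation}\label{outer}
w\le\rho^2\qquad\text{for }|z|=R .
\end{equation}

\subsection{The barrier is subharmonic}
Fix $z_0$ with $1<|z_0|<R$, and choose $a$ such that $w(z_0)=w_a(z_0)$. Below, $r$, $\tau$ and $\rho$ are evaluated at $z_0$.

The maximality of $a$ has two consequences. First, moving $a$ in the direction of $\nabla v(z_0+a)$ does not increase $w_a(z_0)$, whence
\begin{equation}\label{first}
\tau|\nabla v(z_0+a)|\le2K\tau|a|+\rho .
\end{equation}
Second, $w_a(z_0)\ge w_0(z_0)\ge\vep\rho^2$, whence
\begin{equation}\label{second}
\tau^2\big(v(z_0+a)-K|a|^2\big)\ge-|a|\tau\rho .
\end{equation}

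With $a$ fixed, the Laplacian of $w_a$ at $z_0$ equals
$$
\begin{aligned}
\Delta w_a={}&\tau^2\Delta v(z_0+a)+4\tau\nabla\tau\cdot\nabla v(z_0+a)\\
&+\Delta(\tau^2)\big(v(z_0+a)-K|a|^2\big)+|a|\Delta(\tau\rho)+\vep\Delta(\rho^2).
\end{aligned}
$$
The first term is nonnegative. Since $r^2|\tau'|=\kappa\rho$, \eqref{first} shows that the second term is at least $-(8K\kappa|a|\tau\rho+4\kappa\rho^2)/r^2$. By \eqref{lap} and \eqref{second}, the third term is at least $-3\eta|a|\tau\rho/r^2$. Estimating the last two terms by \eqref{lap}, we get
$$
r^2\Delta w_a(z_0)\ge\Big(\frac18-5\eta-8K\kappa\Big)|a|\tau\rho+\Big(\frac\vep4-4\kappa\Big)\rho^2 .
$$

The right-hand side is positive when $\kappa$ is small enough, depending only on $\vep$. Then $w_a$ is subharmonic near $z_0$. Since $w\ge w_a$ with equality at $z_0$, the function $w$ satisfies the mean value inequality on small circles centered at $z_0$. Hence $w$ is subharmonic in $\{1<|z|<R\}$.

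\subsection{End of the proof}
The function $q+w/(1+20\vep)$ is subharmonic in $\Omega\cap\{|z|<R\}$. It is nonpositive at the boundary points which lie on $\partial\Omega$, by \eqref{size}. It is nonpositive at those which lie on the circle $|z|=R$, by \eqref{radial} and \eqref{outer}. The maximum principle and \eqref{size} give
$$
q+\frac{\tau^2v}{1+20\vep}\le0\qquad\text{in }\Omega\cap\{|z|<R\}.
$$
Letting first $\kappa\to0$ and then $\vep\to0$, we conclude that $q+v\le0$ in $\Omega$. \qed

\begin{remark}
{\rm The proof shows where the square root in \eqref{div} comes from. Since $\sqrt v$ is Lipschitz, shifting $v$ by $a$ costs, up to a constant factor, only an additional term $|a|^2$. A margin $\omega$ therefore pays for shifts of length $\sqrt\omega$, that is, of relative length $\sqrt\omega/r$. This is the rate, per unit of $\log r$, at which $\tau$ is allowed to decrease.}
\end{remark}


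\section{Proof of Theorem \ref{main2}}\label{s4}

The counterexample is first built on the level of subharmonic functions.

\begin{lemma}\label{model}
Let $\omega$ be regular and assume that the integral in \eqref{div} converges. Then there exist smooth nonnegative functions $g$ and $\phi$ on $\CC$, an open set $\Omega$ containing a half-line $[x_0,\infty)$, and a function $Y$ harmonic in a neighborhood of $\overline\Omega$, such that

$(i)$ $0\le\Delta g\le1$, $\Delta\phi\le1$, $|\nabla g|+|\nabla\phi|\le C(1+|z|)$, and $g(z)=o(|z|^2)$ as $z\to\infty$\textup;

$(ii)$ $\phi(z)\ge2\omega(|z|)$ for large $|z|$, and $\phi(z)/|z|\to\infty$ as $z\to\infty$\textup;

$(iii)$ $g=0$ on $\partial\Omega$, and $1+|z|+\phi\le CY$ on $\overline\Omega$\textup;

$(iv)$ $Y(x)=o(g(x))$ as $x\to+\infty$.
\end{lemma}

We deduce the theorem first and prove the lemma afterwards. We use the following theorem of R. Yulmukhametov \cite{Yul}: {\it for every subharmonic function $U\not\equiv-\infty$ of finite order in $\CC$ there is an entire function $f$ such that $|\log|f|-U|\le C\log(2+|z|)$ outside a union of discs with finite sum of radii.}
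\medskip

\noindent{\it Proof of Theorem \ref{main2}.}
By $(i)$, the functions $U=|z|^2/2-g-\phi$ and $g$ are subharmonic and of order at most $2$. Choose entire functions $F$ and $u$ such that
\begin{equation}\label{atom}
\big|\log|F|-U\big|+\big|\log|u|-g\big|\le C\log(2+|z|),\qquad z\notin E,
\end{equation}
where $E$ is a union of discs with finite sum of radii.

Every point of the plane is the center of a circle of radius at most $C$ which does not meet $E$. The maximum principle therefore gives the following rule. If $f$ is entire, $|\nabla\Psi|\le C(1+|z|)$, and $\log|f|\le\Psi+C\log(2+|z|)$ off $E$, then $\log|f|\le\Psi+C'(1+|z|)$ everywhere, where $C'$ does not depend on $f$. In particular,
$$
\log|F|\le|z|^2/2-g-\phi+C(1+|z|),\qquad\log|u|\le g+C(1+|z|).
$$
By $(ii)$, both $F$ and $Fu$ are $O(\exp(|z|^2/2-\phi/2))$. So $F$ satisfies \eqref{ns} and \eqref{growth}, and $Fu\in\FF$. Also $u\in\FF$, because $g=o(|z|^2)$.

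Suppose that $Fp_n\to Fu$ in $\FF$ for some polynomials $p_n$. Then $|Fp_n|\le Ce^{|z|^2/2}$. By \eqref{atom} and the rule above,
$$
\log|p_n|\le g+\phi+C(1+|z|)\qquad\text{in }\CC,
$$
with $C$ independent of $n$. By $(iii)$, $\log|p_n|\le C_1Y$ on $\partial\Omega$. Since $Y\ge c|z|$ in $\Omega$, the subharmonic function $\log|p_n|-C_1Y$ tends to $-\infty$ at infinity. Hence it is nonpositive in all of $\Omega$. As $p_n\to u$ off the zeros of $F$, we obtain
$$
\log|u|\le C_1Y\qquad\text{in }\Omega .
$$
On the other hand, \eqref{atom}, $(iii)$ and $(iv)$ show that $\log|u(x)|/Y(x)\to\infty$ as $x\to+\infty$ outside a set of finite length. This contradiction proves that $Fu\notin\overline{F\PP}$. \qed
\medskip

\noindent{\it Proof of Lemma \ref{model}.}
The function $\delta_0(s)=e^{-s}\sqrt{\omega(e^s)}$ is nonincreasing and integrable on $[0,\infty)$. So $\sum_{k\ge0}2^k\delta_0(2^k)<\infty$. Put $a_k=4^k\delta_0(2^k)$ and define, for $\Re\xi>0$,
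$$
\gamma(\xi)=\sum_{k\ge0}\frac{a_k}{\xi+2^k},\qquad
\delta(\xi)=-\gamma'(\xi)=\sum_{k\ge0}\frac{a_k}{(\xi+2^k)^2}.
$$
For $2^k\le s\le2^{k+1}$ the $k$th term of $\delta(s)$ is at least $\delta_0(s)/9$. Thus, for real $s\ge1$,
\begin{equation}\label{real}
\delta(s)\ge\delta_0(s)/9,\qquad\delta(s)\ge c/s^{2},\qquad s\delta(s)\le\gamma(s),
\end{equation}
and $\gamma(s)\to0$ as $s\to\infty$. Let $\xi=s+i\theta$ with $|\theta|\le\pi/3$ and $s\to\infty$. Termwise estimates give
\begin{equation}\label{compl}
\begin{gathered}
\delta(\xi)=(1+o(1))\delta(s),\qquad\gamma(\xi)=(1+o(1))\gamma(s),\\
\Im\gamma(\xi)=-(1+o(1))\,\theta\,\delta(s),\qquad|\delta'(\xi)|+|\delta''(\xi)|\le C\delta(s).
\end{gathered}
\end{equation}

Write $z=re^{i\theta}$, $s=\log r$ and $\varrho=r\delta(s)$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
$$
\phi(z)=162\,\chi(r/r_1)\,\varrho^2 .
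$$
By \eqref{compl}, $|\nabla\phi|\le Cr$ and $|\Delta\phi|\le C\delta(s)^2$, with $C$ independent of $r_1\ge e$. Since $\phi$ vanishes for $r\le r_1$, we get $\Delta\phi\le1$ once $r_1$ is large. By \eqref{real}, $\phi$ satisfies $(ii)$.

In the sector $\Sigma=\{r\ge r_0,\ |\theta|\le\pi/3\}$, with $r_0$ large, consider the analytic function $\Xi(z)=z^2\delta(\log z)$ and the harmonic functions
$$
X=\Re\Xi,\qquad Y=\Re\big(\Xi(z)\gamma(\log z)\big).
$$
By \eqref{compl}, $\Xi=(1+o(1))r^2\delta(s)e^{2i\theta}$. Hence $X<0$ on the two rays bounding $\Sigma$. Also,
\begin{equation}\label{grad}
|\nabla X|+|\nabla Y|\le C\varrho\qquad\text{in }\Sigma .
\end{equation}

We claim that
\begin{equation}\label{lower}
Y\ge c\varrho^2\qquad\text{on }\Sigma\cap\{X\ge0\}.
\end{equation}
If $|\theta|\le\pi/8$, then $Y\ge cr^2\delta(s)\gamma(s)\ge c\varrho^2$ by \eqref{compl} and \eqref{real}. If $\pi/8\le|\theta|\le\pi/3$ and $X\ge0$, then, since $\Re\gamma>0$,
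$$
Y=X\Re\gamma-\Im\Xi\,\Im\gamma\ge-\Im\Xi\,\Im\gamma=(1+o(1))\,\varrho^2\,\theta\sin2\theta\ge c\varrho^2 .
$$
This proves \eqref{lower}.

Choose $M>0$ larger than the maximum of $X$ on the arc $\Sigma\cap\{r=r_0\}$, and put
$$
\Omega=\{z\in\Sigma:\ X(z)>M\}.
$$
Then $\overline\Omega$ lies in the interior of $\Sigma$, $X=M$ on $\partial\Omega$, and $\Omega$ contains all large positive $x$. Let $\Phi$ be a smooth convex function with $\Phi(t)=0$ for $t\le1$ and $\Phi(t)=t-2$ for $t\ge3$. With a small constant $c_1>0$, define
$$
g=c_1Y\,\Phi(t),\quad t=\frac{X-M}Y,\quad\text{in }\Omega,\qquad g=0\quad\text{off }\Omega .
$$
This function vanishes in a neighborhood of $\partial\Omega$, so it is smooth in $\CC$. Since $X$ and $Y$ are harmonic, in $\Omega$ we have
$$
\nabla g=c_1\Phi'(t)\nabla X+c_1\big(\Phi(t)-t\Phi'(t)\big)\nabla Y,\qquad
\Delta g=c_1\Phi''(t)\,\frac{|\nabla X-t\nabla Y|^2}{Y}.
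$$
The functions $\Phi'$ and $\Phi-t\Phi'$ are bounded, and $\Phi''$ is supported in $[1,3]$. By \eqref{grad} and \eqref{lower}, $|\nabla g|\le Cr$ and $0\le\Delta g\le Cc_1$. We fix $c_1$ so that $\Delta g\le1$. Moreover, $0\le g\le c_1X\le Cr^2\delta(s)$ in $\Omega$. This completes $(i)$.

Property $(iii)$ follows from \eqref{lower} and the bound $\varrho^2\ge cr^2/s^4$. Finally, on the positive half-line $X\to\infty$ and $Y/X=\gamma(s)\to0$. So $g=c_1(X-M-2Y)$ for large $x$, and $(iv)$ holds. \qed


\end{document}
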